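# Supports of sign-changing solutions to stochastic porous media equations never shrink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sign-changing solutions to porous media equations with linear multiplicative space–time noise are considered for every exponent $m>1$ and in every dimension. If the noise is nondegenerate on small scales, the support of every adapted solution is shown to be almost surely nondecreasing in time. No boundary condition is imposed. It follows that the equation is not null controllable by boundary or localized interior controls of any size and sign, not even with positive probability. The noise may be arbitrarily weak, smooth in space, and fractional in time with any Hurst parameter. For arbitrary continuous driving signals, finite speed of propagation backward in time is proved, and finite time extinction is excluded for the Dirichlet problem.

## 1. Introduction

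A nonnegative solution of the porous medium equation that is positive at some point remains positive there. This retention property underlies the theory of its free boundary [29]. For sign-changing solutions the comparison proof fails, because the positive and negative parts annihilate each other. One may therefore ask whether a solution can become identically zero on an open set where it was nonzero before.

For solutions with unrestricted boundary values, this question contains the problem of null controllability. The heat equation can be steered to zero from any open subset of the domain [15, 21]. For the porous medium equation, the linearization at zero has no diffusion, so the usual methods do not apply. Coron, Díaz, Drici and Mingazzini [12] proved null controllability in one dimension by combining boundary control with a time-dependent source acting on the whole interval. Geshkovski [16] controlled a regularized equation for perturbations of the Barenblatt solution. Stochastic heat equations were studied in [5, 23, 28]. They are null controllable if the noise coefficient does not depend on space [23], or if a second control acts on the noise throughout the domain [28].

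We consider the stochastic porous medium equation (SPME)
$$
dX_t=\Delta\Phi(X_t)\,dt+X_t\circ dW_t,\qquad \Phi(r)=|r|^{m-1}r,\qquad m>1, \tag{1.1}
$$
where $W$ is a Gaussian field. Finite speed of propagation and waiting times for such equations were obtained in [7, 14, 17]. Other types of noise have recently been treated in [19, 24, 27]. These works concern the spreading of the support. Interfaces between the two signs of a deterministic solution were analyzed in one dimension in [10]. To our knowledge, neither retention for sign-changing solutions nor null controllability has been decided for (1.1).

We answer both questions for all $m>1$ and all dimensions, under a nondegeneracy condition on $W$. Almost surely, every adapted local solution satisfies
$$
\operatorname{supp}X_s\subseteq\operatorname{supp}X_t\qquad\text{for all }0\le s\le t\le T. \tag{1.2}
$$
Thus a control cannot erase the initial datum on any open set outside the region where it acts. For the homogeneous Dirichlet problem, (1.2) holds as soon as the noise coefficients span a dense subspace.

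The nondegeneracy is essential to our proof of (1.2). We do not decide (1.2) for the deterministic equation or for finitely many noise coefficients. The pathwise results of Section 2.1 do apply in those cases.

### 1.1. Outline of the proofs

*First part.* The substitution $Y=e^{-W}X$ of [3, 6] turns (1.1) into an equation that makes sense for every continuous signal, as in [18]. Its leading coefficient is only continuous in time. As in [6, 18], we handle this by freezing the signal on short time intervals.

We prove a local energy inequality for solutions that vanish at the *final* time. It contains no term from the initial time. It is a localized form of the monotonicity of Rayleigh quotients (cf. [9]) and depends on the strict inequality $m+1>2$. An iteration familiar from energy methods [2, 14] then gives finite speed of propagation backward in time.

Consequently, a receding support must erase, at every small scale $r$, a bump whose height and width are powers of $r$. It must do so within time $h=r\log(1/r)$.

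Next we compare two solutions whose signals differ only on such a bump. We use the duality method of [8], applied to the transformed equation as in [18]. The change of signal creates mass of one sign. Since the diffusivity is small near the bump, a fraction $e^{-o(1/h)}$ of this mass stays nearby during time $h$. The boundary values have an effect of size only $e^{-c/h}$. Hence both solutions can erase the bump only if their signals are exponentially close.

*Second part.* We resample one Gaussian coordinate of the noise and keep the past fixed. Adaptedness ensures that the two resulting solutions start from the same state, although their controls may react differently afterwards. The first part then shows that erasing a prescribed bump has exponentially small probability. A union bound concludes the proof. This step is in the spirit of the Bouleau–Hirsch criterion [11], but it requires no differentiability of the solution or of the control.

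Section 2 states the results. The pathwise arguments are in Section 3 and the probabilistic ones in Section 4.

## 2. Setup and main results

Let $\mathcal O\subseteq\mathbb R^d$ be a smooth bounded domain, $U\subseteq\mathcal O$ an open set, $T>0$ and $m>1$. Subscripts $s,t$ denote evaluation in time. Supports are taken relative to $U$.

### 2.1. Porous medium equation driven by continuous signals

A *signal* is a function $g\in C([0,T];C^2(\bar{\mathcal O}))$. We write $\|g\|=\sup(|g|+|\nabla g|+|D^2g|)$.

**Definition 2.1.** A *solution in $U$ driven by $g$* is a function $X\in C([0,T];L^1_{\rm loc}(U))$ with the following properties. It is locally Hölder continuous on $U\times(0,T]$, it satisfies $\Phi(X)\in L^2_{\rm loc}((0,T];H^1_{\rm loc}(U))$, and $Y=e^{-g}X$ satisfies
$$
\int Y_t\eta_t-\int Y_s\eta_s=\int_s^t\!\!\int\Big(Y\partial_t\eta-\nabla\Phi(X)\cdot\nabla(e^{-g}\eta)\Big) \tag{2.1}
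$$
for all $0<s<t\le T$ and all $\eta\in H^1(U\times(s,t))$ with spatial support in a compact subset of $U$.

We call $X$ a *Dirichlet solution* if in addition $U=\mathcal O$, $X$ is continuous on $\bar{\mathcal O}\times(0,T]$, and $\Phi(X)\in L^2_{\rm loc}((0,T];H^1_0(\mathcal O))$.

For Dirichlet solutions, (2.1) extends by density to test functions vanishing on $\partial\mathcal O$.

**Remark 2.2.** Identity (2.1) is the weak form of $\partial_tY=e^{-g}\Delta\Phi(e^gY)$. This is the usual pathwise interpretation of $dX=\Delta\Phi(X)\,dt+X\circ dg$; see [6, 18] for existence results and for consistency with stochastic integration. Hölder continuity is known for locally bounded weak solutions of equations of this type [13, 26]. We include it in the definition so that the proofs below do not depend on that theory.

**Theorem 2.3** (Finite speed of propagation backward in time). *For every $n\ge1$ there is $\varepsilon=\varepsilon(d,m,n)>0$ with the following property. Let $X$ be a solution in $U$ driven by $g$, with $\|g\|\le n$. Let $\bar B_r(x_0)\subseteq U$, $r\le1$ and $0<s<t\le T$. Suppose that*
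$$
|g-g_t|\le\varepsilon\quad\text{and}\quad |X|^{m-1}\le\frac{\varepsilon r^2}{t-s}\qquad\text{on }B_r(x_0)\times[s,t].
$$
*If $X_t=0$ in $B_r(x_0)$, then $X=0$ on $B_{r/2}(x_0)\times[s,t]$.*

The underlying energy inequality also excludes extinction.

**Theorem 2.4.** *Let $X$ be a Dirichlet solution driven by any signal. If $X_t=0$ in $\mathcal O$ for some $t\in(0,T]$, then $X_s=0$ for all $s\le t$.*

### 2.2. Stochastic porous medium equation

Let $(B^k)_{k\ge1}$ be independent two-sided Brownian motions on a complete probability space with filtration $(\mathcal F_t)$. We assume that their increments before time $t$ are $\mathcal F_t$-measurable and that their increments after time $t$ are jointly independent of $\mathcal F_t$. For $H\in(0,1)$ define fractional Brownian motions [25] by
$$
\beta^k_t=\frac1{\Gamma(H+\frac12)}\int_{\mathbb R}\Big((t-\tau)_+^{H-1/2}-(-\tau)_+^{H-1/2}\Big)\,dB^k_\tau .
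$$
For $H=1/2$ these are Brownian motions.

Let $f_k\in C^2(\bar{\mathcal O})$ satisfy $\sum_k\|f_k\|_{C^2}<\infty$, let $g^0$ be a deterministic signal, and set
$$
W_t=\sum_kf_k\beta^k_t,\qquad g=W+g^0. \tag{2.2}
$$
Equation (1.1) corresponds to $g^0=0$. For $H=1/2$, the Itô equation corresponds to $g^0_t=-\frac t2\sum_kf_k^2$.

An *adapted solution* is an $(\mathcal F_t)$-adapted process that is almost surely a solution driven by (2.2). Uniqueness is not assumed.

The spatial Cameron–Martin space is
$$
\mathcal H=\Big\{\sum_kc_kf_k:\ c\in\ell^2\Big\},\qquad \|\psi\|_{\mathcal H}=\min\Big\{\|c\|_{\ell^2}:\ \psi=\sum_kc_kf_k\Big\}.
$$
A *bump on $B_\rho(x_0)$* is a continuous function $\psi$ with $\mathbf 1_{B_{\rho/2}(x_0)}\le\psi\le\mathbf 1_{B_\rho(x_0)}$. Our nondegeneracy condition is the following.

**(N)** For every compact $K\subseteq U$ and every $\gamma>0$ there is $\rho_0>0$ such that, for all $x_0\in K$ and $\rho\le\rho_0$, the space $\mathcal H$ contains a bump $\psi$ on $B_\rho(x_0)$ with $\|\psi\|_{\mathcal H}\le\exp(\rho^{-\gamma})$.

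Condition (N) is preserved when $W$ is multiplied by a nonzero constant.

**Example 2.5.** (i) Let $(e_k,\lambda_k)$ be the normalized Dirichlet eigenpairs of $-\Delta$ on $\mathcal O$, and let $f_k=\lambda_k^{-l}e_k$ with a large integer $l$. Then $\|\psi\|_{\mathcal H}=\|\Delta^l\psi\|_{L^2}$ for $\psi\in C_c^\infty(\mathcal O)$, so (N) holds.

(ii) Embed $\mathcal O$ in a torus and use the real Fourier modes with amplitudes $\exp(-\log^2(2+|k|))$. Then $W$ is $C^\infty$ in space. Choose a Gevrey bump whose Fourier transform is bounded by $Ce^{-c|k|^{1/2}}$. Its rescaling to radius $\rho\le1/2$ has $\mathcal H$-norm at most $\exp(C\log^2\rho)$, so (N) holds.

**Theorem 2.6** (Retention). *Assume* (N) *and let $X$ be an adapted solution in $U$. Then, almost surely,*
$$
\operatorname{supp}X_s\subseteq\operatorname{supp}X_t\qquad\text{for all }0\le s\le t\le T.
$$

When the boundary values are prescribed, no quantitative condition is needed. In particular, the coefficients $f_k$ may decay arbitrarily fast.

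**Theorem 2.7.** *Assume that the closure of $\operatorname{span}\{f_k\}$ in $C(\bar{\mathcal O})$ contains $C_c(\mathcal O)$. Then the conclusion of Theorem 2.6 holds for every adapted Dirichlet solution.*

### 2.3. Null controllability

Let $\mathcal O_0\subseteq\mathcal O$ be open, possibly empty, and consider
$$
dX_t=\big(\Delta\Phi(X_t)+\mathbf 1_{\mathcal O_0}u_t\big)\,dt+X_t\circ dW_t,\qquad \Phi(X_t)|_{\partial\mathcal O}=v_t, \tag{2.3}
$$
with adapted controls $u,v$. We require of a trajectory only that its restriction to $U=\mathcal O\setminus\bar{\mathcal O}_0$ be an adapted solution. A further control acting on the noise inside $\mathcal O_0$ is therefore also allowed.

**Corollary 2.8.** *Assume* (N), *and let $U'\subseteq\mathcal O\setminus\bar{\mathcal O}_0$ be open. Let $X_0$ be deterministic and not almost everywhere zero in $U'$. Then every trajectory of* (2.3) *satisfies*
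$$
\mathbb P\big(X_t=0\text{ in }U'\text{ for some }t\in[0,T]\big)=0.
$$
*In particular, if $\mathcal O\setminus\bar{\mathcal O}_0\neq\emptyset$, then* (2.3) *is not null controllable in any time, even for arbitrarily small smooth initial data.*

These results do not extend to $m<1$, where solutions can become extinct with positive probability without any control [4].

## 3. Porous medium equation driven by continuous signals

### 3.1. A backward energy inequality

Set $V=\Phi(Y)$ and $a=e^{(m-1)g}$. Since $\Phi(X)=e^{mg}V$, the flux term in (2.1) is
$$
\mathfrak a_t(V_t,\eta):=\int a_t\,(\nabla V_t+mV_t\nabla g_t)\cdot(\nabla\eta-\eta\nabla g_t).
$$
Throughout this section $N=2(m+1)/(m-1)$.

**Lemma 3.1.** *There are $\varepsilon_0=\varepsilon_0(m)>0$ and $C=C(m,n)$ with the following property. Let $X$ be a solution, $0<s<s+h\le T$ and $\zeta\in C_c^\infty(U)$. Suppose that $|g|+|\nabla g|\le n$ and $|g-g_{s+h}|\le\varepsilon_0$ on $\operatorname{supp}\zeta\times[s,s+h]$, and that $\zeta X_{s+h}=0$. Then*
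$$
\begin{aligned}
&\sup_{t\in[s,s+h]}(t-s)^N\!\int|Y_t|^{m+1}\zeta^2+\int_s^{s+h}(t-s)^N\!\int|\nabla V|^2\zeta^2\\
&\qquad\le C\int_s^{s+h}(t-s)^N\!\int V^2\big(\zeta^2+|\nabla\zeta|^2\big).
\end{aligned}\tag{3.1}
$$
*For Dirichlet solutions one may also take $\zeta\equiv1$.*

*Proof.* Shift time so that the interval is $[0,h]$. Freeze the coefficient at time $h$ and put
$$
D_t=\int|Y_t|^{m+1}\zeta^2,\qquad E_t=\int a_h|\nabla V_t|^2\zeta^2,\qquad S_t=\int V_t^2\big(\zeta^2+|\nabla\zeta|^2\big).
$$
Since $m>1$, we can fix $\delta=\delta(m)>0$ with
$$
\frac4{m+3}(1+2\delta)<1-2\delta. \tag{3.2}
$$
Choose $\varepsilon_0$ so that $(1-\delta)a_h\le a_t\le(1+\delta)a_h$ on $\operatorname{supp}\zeta$.

By the standard chain rule for weak solutions (cf. [1, Lemma 1.5]), $D$ is absolutely continuous and
$$
D_t'=-(m+1)\,\mathfrak a_t(V_t,V_t\zeta^2). \tag{3.3}
$$
Young's inequality gives
$$
(1-2\delta)E_t-CS_t\le\mathfrak a_t(V_t,V_t\zeta^2)\le C(E_t+S_t). \tag{3.4}
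$$
Multiply (3.3) by $t^N$ and integrate. Since $D_h=0$,
$$
(1-2\delta)\int_0^ht^NE_t\,dt\le\frac N{m+1}\int_0^ht^{N-1}D_t\,dt+C\int_0^ht^NS_t\,dt. \tag{3.5}
$$

We now estimate $D_t$ in a second way. For almost every $t$, we may use the time-independent test function $V_t\zeta^2$ in (2.1) on $(t,h)$. As $\zeta Y_h=0$, this gives
$$
D_t=\int_t^h\mathfrak a_\tau(V_\tau,V_t\zeta^2)\,d\tau .
$$
By the Cauchy–Schwarz inequality, the integrand is at most
$$
(1+\delta)\sqrt{E_\tau E_t}+C\big(\sqrt{E_\tau S_t}+\sqrt{S_\tau E_t}+\sqrt{S_\tau S_t}\big)\le p_\tau p_t,
$$
where $p=\sqrt{(1+\delta)E}+C\sqrt S$ and $C\ge1$. Thus $D_t\le p_tP_t$, with $P_t=\int_t^hp_\tau\,d\tau$.

Let $I=\int_0^ht^{N-1}p_tP_t\,dt$. Integration by parts shows that $I=\frac{N-1}2\int_0^ht^{N-2}P_t^2\,dt$. Hence
$$
I^2\le\int_0^ht^Np_t^2\,dt\int_0^ht^{N-2}P_t^2\,dt=\frac{2I}{N-1}\int_0^ht^Np_t^2\,dt .
$$
We have $p^2\le(1+2\delta)E+CS$ and $\frac{2N}{(m+1)(N-1)}=\frac4{m+3}$. Therefore
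$$
\frac N{m+1}\int_0^ht^{N-1}D_t\,dt\le\frac{4(1+2\delta)}{m+3}\int_0^ht^NE_t\,dt+C\int_0^ht^NS_t\,dt .
$$
Together with (3.5) and (3.2), this yields $\int_0^h t^NE\le C\int_0^h t^NS$. Finally, (3.3) and (3.4) give
$$
t^ND_t\le C\int_t^h\tau^N(E_\tau+S_\tau)\,d\tau,
$$
which proves (3.1).

If $V_t\in H_0^1(\mathcal O)$, the same test functions are admissible with $\zeta\equiv1$. ∎

*Proof of Theorem 2.4.* Let $t_*$ be the smallest time such that $X=0$ on $[t_*,t]$, and suppose $t_*>0$. For small $h$, apply Lemma 3.1 on $[t_*-h,t_*]$ with $\zeta\equiv1$. Let $M$ be the supremum in (3.1). Since $Y$ is bounded on $\mathcal O\times[t_*/2,t_*]$, we have $V^2\le C|Y|^{m+1}$ there. Thus $M\le ChM$, and $M=0$ for small $h$. This contradicts the choice of $t_*$. ∎

### 3.2. Finite speed of propagation backward in time

*Proof of Theorem 2.3.* Define $A$ by $A^{m-1}=\varepsilon r^2/(t-s)$. Replace $X$ by
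$$
(x,\tau)\mapsto A^{-1}X\big(x_0+rx,\ s+r^2A^{1-m}\tau\big),
$$
and make the same change of variables in $g$. The equation is preserved. So is the bound on $|g|+|\nabla g|$, because $r\le1$. We may thus assume that $|X|\le1$ on $B_1\times[0,\varepsilon]$ and $X_\varepsilon=0$ in $B_1$. Take $\varepsilon\le\min(\varepsilon_0,1)$.

Let $r_j=\frac12+2^{-j-1}$ and
$$
J_j=\int_0^\varepsilon\tau^N\int_{B_{r_j}}V^2 .
$$
Choose $\zeta\in C_c^\infty(B_{r_j})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_{j+1}}$ and $|\nabla\zeta|\le C2^j$. Put $v=V\zeta^2$ and $q=(m+1)/m$. With $D$ as above, $\|v_\tau\|_q^q\le D_\tau\le C$. Lemma 3.1 gives
$$
\sup_\tau\tau^ND_\tau+\int_0^\varepsilon\tau^N\|\nabla v_\tau\|_2^2\,d\tau\le C4^jJ_j .
$$
Since $2/q=1+2/N$ and $D_\tau\le C$,
$$
\tau^N\|v_\tau\|_q^2\le C\tau^ND_\tau^{1+\frac1{2N}}\le C\tau^{-1/2}(4^jJ_j)^{1+\frac1{2N}} .
$$

The Gagliardo–Nirenberg inequality gives $\|v\|_2\le C\|\nabla v\|_2^\vartheta\|v\|_q^{1-\vartheta}$ for some $\vartheta=\vartheta(d,m)\in(0,1)$. Using Hölder's inequality in time, we obtain
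$$
J_{j+1}\le C\Big(\int_0^\varepsilon\tau^N\|\nabla v\|_2^2\Big)^{\vartheta}\Big(\int_0^\varepsilon\tau^N\|v\|_q^2\Big)^{1-\vartheta}\le C_*16^jJ_j^{1+b},\qquad b=\frac{1-\vartheta}{2N}.
$$
Here $C_*$ depends only on $d,m,n$.

If $C_*J_0^b\le16^{-1/b}$, induction gives $J_j\le16^{-j/b}J_0$. Since $J_0\le C\varepsilon^{N+1}$, this condition holds for small $\varepsilon$. Then $J_j\to0$, so $V=0$ on $B_{1/2}\times[0,\varepsilon]$. ∎

### 3.3. Receding supports

Theorem 2.3 prevents a solution from disappearing through values that are smaller than every power of the scale.

**Proposition 3.2.** *Let $X$ be a solution, $\bar B_R(x_*)\subseteq U$, $R\le1$ and $0<t_1<t_2\le T$. Suppose that $X_{t_1}(x_*)\ne0$ and $X_{t_2}=0$ in $B_R(x_*)$. Then for every sufficiently small $r>0$, with $h=r\log(1/r)$, there are $y\in B_{R/2}(x_*)$ and $t\in(t_1,t_2-2h]$ such that*
$$
|X_t(y)|^{m-1}\ge r^2\qquad\text{and}\qquad X=0\text{ on }B_{2r}(y)\times[t+h/2,\,t+2h].
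$$

*Proof.* For $0<\varrho\le R$ let
$$
\tau(\varrho)=\min\{t\in[t_1,t_2]:\ X=0\text{ on }B_\varrho(x_*)\times[t,t_2]\}.
$$
This function is nondecreasing. Continuity of $X$ gives $\inf_\varrho\tau(\varrho)>t_1$. Theorem 2.3, applied on a short time interval ending at $t_2$, gives $\tau(R/2)<t_2$.

For small $r$, the pigeonhole principle provides $\varrho\in\{3r,6r,\dots\}$ with $\varrho+3r\le R/2$ and
$$
\tau(\varrho+3r)-\tau(\varrho)\le 12Tr/R.
$$
The interval $I=[\tau(\varrho)-r,\ \tau(\varrho+3r)]$ lies in $(t_1,t_2)$ and has length $O(r)$.

Suppose that $|X|^{m-1}\le r^2$ on $B_{\varrho+r}(x_*)\times I$. For small $r$, Theorem 2.3 then applies to $B_r(z)\times I$ for every $z\in B_\varrho(x_*)$. It gives $X=0$ on $B_\varrho(x_*)\times I$, contrary to the definition of $\tau(\varrho)$.

Hence $|X_t(y)|^{m-1}>r^2$ for some $(y,t)\in B_{\varrho+r}(x_*)\times I$. The solution vanishes on $B_{2r}(y)\times[\tau(\varrho+3r),t_2]$. For small $r$ we have $|I|\le h/2$ and $2h\le t_2-\tau(R/2)$, which proves the claim. ∎

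### 3.4. Two solutions driven by different signals

Fix $x_0\in U$ and numbers with
$$
0<\rho\le r\le1,\qquad \rho\le h,\qquad 0<s<s+h\le T.
$$
Put $I=[s,s+h]$. In this subsection all balls are centered at $x_0$, and $G\subseteq\mathcal O$ is a smooth domain containing $\bar B_r$. For a signal $g$ with $\|g\|\le n$, set
$$
L\eta=e^g\Delta(e^{-g}\eta)=\Delta\eta-2\nabla g\cdot\nabla\eta+(|\nabla g|^2-\Delta g)\eta .
$$
Let $\varphi(x)=(1-|x-x_0|^2/r^2)_+^3$.

**Lemma 3.3.** *Let $\alpha\in C(\bar G\times I)$ satisfy $0\le\alpha\le mn^{m-1}$, and let $\alpha\le\alpha_0$ on $B_r\times I$. For $\kappa\in(0,1)$ the problem*
$$
\partial_t\eta+(\alpha+\kappa)L\eta=0\ \text{ in }G\times I,\qquad \eta|_{\partial G}=0,\qquad \eta_{s+h}=\varphi
$$
*has a strong solution $\eta^\kappa$. There are $c,C>0$, depending only on $d,m,n,T$, such that*
$$
\exp\Big(-\frac{C(\alpha_0+\kappa)h}{r^2}\Big)\varphi(x)\le\eta^\kappa_t(x)\le C\exp\Big(-\frac{c\,(|x-x_0|-r)_+^2}{h}\Big). \tag{3.6}
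$$
*Moreover, $\kappa\|L\eta^\kappa\|_{L^2(G\times I)}\to0$ as $\kappa\to0$.*

*Proof.* After time reversal, the equation is uniformly parabolic, with continuous leading coefficient and bounded lower order coefficients. It therefore has a solution in $W^{2,1}_p(G\times I)$ for every $p<\infty$ [20, Theorem IV.9.1]. The comparison principle holds in this class [22, Theorem 7.1].

For the lower bound, write $\varphi=w^3$ in $B_r$, where $w=1-|x-x_0|^2/r^2$. Then
$$
r^2\Delta\varphi=24w(1-w)-6dw^2,\qquad r|\nabla\varphi|\le6w^2.
$$
Since $r\le1$, it follows that $r^2L\varphi\ge24w-C'w^2\ge-Cw^3$. Thus $e^{-\mu(s+h-t)}\varphi$, with $\mu=C(\alpha_0+\kappa)/r^2$, is a subsolution of the backward problem.

For the upper bound, let $e$ be a unit vector and $\nu\ge0$. If $C_1=C_1(d,m,n)$ is large, then
$$
\exp\big(\nu(r-e\cdot(x-x_0))+C_1(1+\nu^2)(s+h-t)\big)
$$
is a supersolution that dominates $\varphi$ at time $s+h$. At a given point $x$, take $e$ in the direction of $x-x_0$ and $\nu=(|x-x_0|-r)_+/(2C_1h)$. This proves (3.6).

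Finally, multiply the equation by $\Delta\eta$. Young's and Poincaré's inequalities give
$$
\frac12\frac d{dt}\|\nabla\eta\|_2^2=\int(\alpha+\kappa)L\eta\,\Delta\eta\ge\frac12\int(\alpha+\kappa)|L\eta|^2-C'\|\nabla\eta\|_2^2,
$$
with $C'$ independent of $\kappa$. Gronwall's lemma, applied backward from $s+h$, bounds $\kappa\|L\eta^\kappa\|_{L^2}^2$ uniformly in $\kappa$. ∎

Fix a smooth nondecreasing function $\chi_0$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
$$
\chi(t)=\chi_0\big((t-s)/\rho\big). \tag{3.7}
$$

**Proposition 3.4.** *Let $\psi\in C^2(\bar{\mathcal O})$, $\lambda\in\mathbb R$ and $\|g\|\le n$. Let $X^1$ and $X^2$ be solutions driven by $g$ and $g+\lambda\psi\chi$, respectively. Assume that*

- *$|X^1|,|X^2|\le n$ on $G\times I$;*
- *$X^1_s=X^2_s$ in $G$;*
- *$X^1_{s+h}=X^2_{s+h}=0$ in $B_r$;*
- *$|X^2|\ge\rho$ on $B_\rho\times[s,s+\rho]$.*

(i) *Let $G=B_R$ with $\bar B_R\subseteq U$ and $r\le R/4$, and let $\psi$ be a bump on $B_\rho$. Suppose that $\|\nabla\Phi(X^i)\|_{L^1(G\times I)}\le n$ and that $|X^i|\le A$ on $B_r\times I$, for $i=1,2$. Then*
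$$
|\lambda|\le C\rho^{-d-1}\exp\Big(\frac{CA^{m-1}h}{r^2}-\frac ch\Big), \tag{3.8}
$$
*where $c,C>0$ depend only on $d,m,n,T,R$.*

(ii) *Let $G=\mathcal O$ and let $X^1,X^2$ be Dirichlet solutions. There is $\varepsilon_1>0$, depending only on $m,n,T,\mathcal O,r,\rho$, such that $\lambda=0$ whenever $\psi$ is within uniform distance $\varepsilon_1$ of a bump on $B_\rho$.*

*Proof.* Write
$$
Z=\Phi(X^2)-\Phi(X^1)=\alpha\,(X^2-X^1),\qquad \alpha=\int_0^1\Phi'\big(X^1+l(X^2-X^1)\big)\,dl .
$$
Since $m>1$, the function $\alpha$ is continuous and $0\le\alpha\le mn^{m-1}$. Let $\eta=\eta^\kappa$ be given by Lemma 3.3. In case (i), fix $\theta\in C_c^\infty(B_R)$ with $\theta=1$ on $B_{R/2}$. In case (ii), let $\theta\equiv1$.

Test (2.1) for $X^1$ with $\theta\eta$, test it for $X^2$ with $e^{\lambda\psi\chi}\theta\eta$, and subtract. The terms at times $s$ and $s+h$ vanish. Integrating by parts in space, and using $Z_t\in H_0^1(\mathcal O)$ in case (ii), we find
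$$
0=\iint\Big(e^{-g}(X^2-X^1)\,\theta\,\partial_t\eta+Z\,\Delta(\theta e^{-g}\eta)+\lambda\chi'\psi\, e^{-g}X^2\theta\eta\Big).
$$
We insert the equation for $\eta$ and move the remaining derivative of $e^{-g}\eta$ onto $Z\nabla\theta$. Since $\theta\psi=\psi$, the result is
$$
\lambda\iint\chi'\psi\, e^{-g}X^2\eta=\kappa\iint\theta e^{-g}(X^2-X^1)L\eta+\iint e^{-g}\eta\,\big(2\nabla Z\cdot\nabla\theta+Z\Delta\theta\big). \tag{3.9}
$$
The first term on the right tends to zero as $\kappa\to0$.

Let $\psi_0$ be any bump on $B_\rho$. By continuity, $X^2$ has constant sign on $B_\rho\times[s,s+\rho]$. Also $\chi'\psi_0\eta\ge0$, $\int\chi'=1$, and $\varphi\ge(3/4)^3$ on $B_{\rho/2}$. Hence (3.6) implies
$$
\Big|\iint\chi'\psi_0\,e^{-g}X^2\eta\Big|\ge c\rho^{d+1}\exp\Big(-\frac{C(\alpha_0+\kappa)h}{r^2}\Big). \tag{3.10}
$$

In case (i), take $\psi_0=\psi$ and $\alpha_0=mA^{m-1}$. On the support of $\nabla\theta$ we have $|x-x_0|-r\ge R/4$. By (3.6), the last term of (3.9) is therefore bounded by $Ce^{-c/h}$. Letting $\kappa\to0$ gives (3.8).

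In case (ii), the last term of (3.9) is zero. Take $\alpha_0=mn^{m-1}$ and a bump $\psi_0$ with $\|\psi-\psi_0\|_\infty\le\varepsilon_1$. Replacing $\psi_0$ by $\psi$ changes the integral in (3.10) by at most $C\varepsilon_1$, because $\eta\le C$. For small $\varepsilon_1$, the factor multiplying $\lambda$ in (3.9) is thus bounded away from zero, uniformly in $\kappa$. Letting $\kappa\to0$ gives $\lambda=0$. ∎

## 4. Retention for the stochastic equation

### 4.1. Resampling one Gaussian coordinate

We regard $(X,g)$ as a random element of the Polish space
$$
C(U\times(0,T])\times C([0,T];C^2(\bar{\mathcal O})).
$$
The equation and the bounds used below are Borel conditions on this space.

**Lemma 4.1.** *Let $X$ be an adapted solution, $0<s<s+\rho\le T$ and $0\neq\psi\in\mathcal H$, and let $\chi$ be given by* (3.7). *On some probability space there are two copies $(X^1,g^1)$ and $(X^2,g^2)$ of $(X,g)$, and independent standard normal variables $\xi^1,\xi^2$, such that*
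$$
X^1_s=X^2_s,\qquad g^2-g^1=\sigma(\xi^2-\xi^1)\,\psi\chi .
$$
*Here $\sigma$ is a constant with $\sigma\ge c\rho^2/\|\psi\|_{\mathcal H}$ and $c=c(H,T)>0$. Moreover, for every Borel set $\mathcal E$,*
$$
\mathbb P\big((X,g)\in\mathcal E\big)^2\le\mathbb P\big((X^1,g^1)\in\mathcal E,\ (X^2,g^2)\in\mathcal E\big). \tag{4.1}
$$

*Proof.* Let $\mathcal I^b$ denote the Riemann–Liouville integral of order $b$ with base point $s$. Put $\ell=\mathcal I^{3/2-H}\chi''$ on $[s,T]$. Then
$$
\mathcal I^{H+1/2}\ell=\mathcal I^2\chi''=\chi,\qquad 0<\|\ell\|_{L^2}\le C\rho^{-2}.
$$
Write $\psi=\sum_kc_kf_k$ with $\|c\|_{\ell^2}=\|\psi\|_{\mathcal H}$. Define
$$
\sigma=\frac1{\|\psi\|_{\mathcal H}\|\ell\|_{L^2}},\qquad \xi=\sigma\sum_kc_k\int_s^T\ell\,dB^k,\qquad g'=g-\sigma\xi\,\psi\chi .
$$
Then $\xi$ is standard normal, and $\mathbb E[\xi\,W_t(x)]=\sigma\psi(x)\chi(t)$.

Split $W=W^-+W^+$ according to the increments of the $B^k$ before and after time $s$. The field $W^-$ is $\mathcal F_s$-measurable. The pair $(\xi,\,W^+-\sigma\xi\psi\chi)$ is jointly Gaussian and independent of $\mathcal F_s$, and its two components are uncorrelated. Since $X$ is adapted, it follows that $\xi$ is independent of $\Xi=(X_s,g')$.

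Given $\Xi$, sample $(X^1,\xi^1)$ and $(X^2,\xi^2)$ independently from the conditional law of $(X,\xi)$. Put $g^i=g'+\sigma\xi^i\psi\chi$. Each pair $(X^i,g^i)$ has the law of $(X,g)$, and both $X^i_s$ equal the first component of $\Xi$. The conditional law of $\xi$ is standard normal, so $\xi^1$ and $\xi^2$ are independent and standard normal.

The right side of (4.1) equals $\mathbb E\big[\mathbb P((X,g)\in\mathcal E\mid\Xi)^2\big]$. Thus (4.1) follows from Jensen's inequality. ∎

### 4.2. Solutions with arbitrary boundary values

*Proof of Theorem 2.6.* **Step 1: localization.** Since $X\in C([0,T];L^1_{\rm loc}(U))$, it suffices to prove the inclusion for $s>0$. Suppose that it fails for a given path. By continuity there are rational $x_*$, $R\le1$ and $t_1>0$, with $\bar B_{2R}(x_*)\subseteq U$, such that
$$
X_{t_1}(x_*)\ne0\qquad\text{and}\qquad X_{t_2}=0\text{ in }B_R(x_*)\text{ for some }t_2\in(t_1,T]. \tag{4.2}
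$$
Let $Q=\bar B_{2R}(x_*)\times[t_1,T]$. For some integer $n$ the path also satisfies
$$
\begin{gathered}
\|g\|\le n,\qquad \sup_Q|X|\le n,\qquad \|\nabla\Phi(X)\|_{L^1(Q)}\le n,\\
|X_t(x)-X_{t'}(x')|\le n\big(|x-x'|+|t-t'|\big)^{1/n}\quad\text{on }Q .
\end{gathered}\tag{4.3}
$$
There are only countably many choices of $x_*,R,t_1,n$. We fix one and show that, almost surely, (4.2) and (4.3) do not both hold.

**Step 2: a receding support erases a bump on a grid.** For small $r$ put
$$
h=r\log(1/r),\qquad b=\frac2{m-1},\qquad \rho=r^{n(b+1)} .
$$
Let $\mathcal G_r$ be the set of pairs $(x_0,s)\in\rho\mathbb Z^d\times\rho\mathbb Z$ with $x_0\in B_R(x_*)$ and $t_1\le s\le T-h$. For such a pair, let $\mathcal E_r(x_0,s)$ be the set of $(X,g)$ that satisfy (4.3) and
$$
|X|\ge\rho\ \text{ on }B_\rho(x_0)\times[s,s+\rho],\qquad X_{s+h}=0\ \text{ in }B_r(x_0). \tag{4.4}
$$

We claim that a path satisfying (4.2) and (4.3) belongs to one of these sets for every sufficiently small $r$. Take $(y,t)$ from Proposition 3.2. Choose $(x_0,s)\in\mathcal G_r$ with $|x_0-y|\le\sqrt d\,\rho$ and $s\in[t,t+\rho)$. On $B_\rho(x_0)\times[s,s+\rho]$, (4.3) gives
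$$
|X|\ge r^b-C\rho^{1/n}=r^b-Cr^{b+1}\ge\rho .
$$
Also $B_r(x_0)\subseteq B_{2r}(y)$ and $s+h\in[t+h/2,t+2h]$. Hence (4.4) holds.

**Step 3: the probability of erasing a given bump.** Fix $(x_0,s)\in\mathcal G_r$. Apply (N) with $K=\bar B_R(x_*)$ and $\gamma=1/(2n(b+1))$. For small $r$ it provides a bump $\psi$ on $B_\rho(x_0)$ with $\|\psi\|_{\mathcal H}\le\exp(r^{-1/2})$.

Take the copies from Lemma 4.1 and suppose that both belong to $\mathcal E_r(x_0,s)$. By (4.3) and (4.4),
$$
|X^i|\le A:=nh^{1/n}\qquad\text{on }B_r(x_0)\times[s,s+h].
$$
Proposition 3.4(i) applies with $G=B_R(x_0)$, the signal $g^1$ and $\lambda=\sigma(\xi^2-\xi^1)$. It gives
$$
|\xi^2-\xi^1|\le C\rho^{-d-3}\exp\Big(r^{-1/2}+\frac{Ch^{(m-1)/n}\log^2(1/r)}{h}-\frac ch\Big).
$$
As $r\to0$, the logarithm of the prefactor and the first two terms in the exponent are all $o(1/h)$. Hence $|\xi^2-\xi^1|\le e^{-c/(2h)}$ for all $r$ below a deterministic threshold that does not depend on $(x_0,s)$.

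For every $\delta>0$ we have $\mathbb P(|\xi^2-\xi^1|\le\delta)\le\delta$. Therefore (4.1) yields
$$
\mathbb P\big((X,g)\in\mathcal E_r(x_0,s)\big)\le e^{-c/(4h)}. \tag{4.5}
$$

**Step 4: conclusion.** The grid $\mathcal G_r$ has at most $C\rho^{-d-1}$ points. Taking $r=1/j$ and using (4.5), we obtain for large $j_0$
$$
\sum_{j\ge j_0}\ \sum_{(x_0,s)\in\mathcal G_{1/j}}\mathbb P\big((X,g)\in\mathcal E_{1/j}(x_0,s)\big)\le C\sum_{j\ge j_0} j^{\,n(b+1)(d+1)}\exp\Big(-\frac{cj}{4\log j}\Big)<\infty .
$$
By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. By Step 2, (4.2) and (4.3) are therefore almost surely incompatible. ∎

*Proof of Corollary 2.8.* Apply Theorem 2.6 in $U=\mathcal O\setminus\bar{\mathcal O}_0$. The support of $X_0$ meets $U'$. Hence, almost surely, so does the support of $X_t$ for every $t\in[0,T]$. ∎

### 4.3. The Dirichlet problem

*Proof of Theorem 2.7.* Suppose that retention fails for a given path. As before, the solution is then nonzero at some point at a positive time, and it vanishes on a neighborhood of that point at a later time. By Theorem 2.3, it vanishes on a smaller neighborhood during a time interval of positive length.

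Hence there are rational $x_0,r,\rho,s,h$ as in Section 3.4, with $\bar B_r(x_0)\subseteq\mathcal O$, and an integer $n$, such that (4.4) holds together with
$$
\|g\|\le n,\qquad |X|\le n\ \text{ on }\mathcal O\times[s,s+h].
$$
Fix these parameters, and let $\mathcal E$ be the set of $(X,g)$ with these properties. It suffices to show that $\mathcal E$ has probability zero.

Let $\varepsilon_1$ be the constant from Proposition 3.4(ii). By assumption there is a nonzero $\psi\in\mathcal H$ within uniform distance $\varepsilon_1$ of a bump on $B_\rho(x_0)$. Take the copies from Lemma 4.1. If both belong to $\mathcal E$, Proposition 3.4(ii) gives $\xi^1=\xi^2$. This event has probability zero. By (4.1), $\mathbb P((X,g)\in\mathcal E)=0$. ∎
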